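# Fix the last mistake: a short proof of the decomposition of partial strategyproofness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mennle and Seuken proved that a random assignment mechanism is $r$-partially strategyproof for some $r>0$ if and only if it is swap monotonic and upper invariant. Their proof passes through two lexicographic incentive notions and relies on a local-to-global theorem of Cho. We give a direct half-page proof that uses no outside result. Its main step is that correcting the *last* wrongly ordered adjacent pair in a report never hurts the agent. The same step determines exactly how much partial strategyproofness follows from local incentive constraints, a question that Mennle and Seuken left open.

## 1. Known results and what is new

The main theorem of Mennle and Seuken [7, Theorem 2] is the following. The terms are defined in Section 2.

**Theorem 1.** *In any fixed setting, a mechanism is $r$-partially strategyproof for some $r>0$ if and only if it is swap monotonic and upper invariant.*

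**Previous proofs.** The simplest earlier proof I know is the published one. It uses lexicographic dominance (LD) and consists of three equivalences:

1. The two axioms are equivalent to LD-strategyproofness against adjacent swaps. This is stated in [7] without proof.
2. That property is equivalent to LD-strategyproofness against all misreports. This is the local-to-global step, and it is imported from Cho [2, Theorem 1].
3. LD-strategyproofness is equivalent to partial strategyproofness. This is [7, Lemma 1], proved with one worst-case estimate for each direction.

The local-to-global step can also be obtained from a companion paper [6], which shows that $r$-local partial strategyproofness implies $r^2$-partial strategyproofness. That proof adapts a method of Carroll [1]. It follows a line segment in utility space and uses five claims to control when the segment crosses various hyperplanes.

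**What is new.**

- *A direct proof of Theorem 1* (Section 3). One direction is a single inequality about a single swap. The other reads off the lowest-order coefficients of two polynomials and obtains both axioms at once. The proof uses no intermediate incentive notion, no lemma and no cited theorem.
- *A sharp constant.* The proof gives an explicit $r$ that depends only on adjacent swaps and is at least as large as the constant in [7]. The three equivalences above also follow as by-products (Section 4).
- *The exact local-to-global bound* (Section 5). We replace the $r^2$ of [6] by the optimal function of $r$. This answers the question in [6, Remark 1].

Sections 4 and 5 are not needed for Theorem 1.

**Credit.** Moving between reports by adjacent swaps is a standard technique [1, 2, 3, 8]. The sequence of swaps produced below is the reverse of the "canonical transition" of [6]. As I recall, that transition also appears in earlier versions of [7]; see the thesis [5]. Inequality (1) is the worst-case estimate of [7, Lemma 1], applied here to one swap. The simplification comes from choosing that swap by a rule under which the estimate applies immediately. Nothing then has to be tracked along the path.

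## 2. Definitions

A *setting* consists of a finite set of $n$ agents, a set $M$ of $m\ge2$ objects, and capacities $q_j\ge1$ with $\sum_jq_j\ge n$. Each agent reports a strict ranking of $M$, listed from best to worst. A *mechanism* gives each agent a lottery over $M$ at each profile of reports, subject to the capacities. We write $\operatorname{pos}_Q(j)$ for the position of object $j$ in the ranking $Q$, and $e_j$ for the $j$th unit vector.

A utility $u:M\to\mathbb R_{\ge0}$ is *consistent* with a ranking if it strictly decreases along that ranking. For $r\in[0,1]$, it satisfies $\mathrm{URBI}(r)$ if

$$u(y)-\min u\;\le\; r\,\bigl(u(x)-\min u\bigr)\qquad\text{whenever }u(x)>u(y).$$

A mechanism is *$r$-partially strategyproof* if truthful reporting maximizes the expected utility of every agent whose utility is consistent with her true ranking and satisfies $\mathrm{URBI}(r)$, whatever the others report. The case $r=1$ is *strategyproofness*.

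Shifting $u$ by a constant affects none of these conditions, so we may normalize $\min u=0$ when convenient. Even without normalizing, the inequalities $u(y)\le r\,u(x)$ for $u(x)>u(y)$ imply $\mathrm{URBI}(r)$, because $r\min u\le\min u$.

Fix an agent and the reports of the others, and let $g(Q)$ be her lottery when she reports $Q$. A *swap* exchanges two adjacent objects:

$$Q=(\dots,b,a,\dots)\quad\longrightarrow\quad Q'=(\dots,a,b,\dots).$$

It *promotes* $a$, and its *effect* is $d=g(Q')-g(Q)$. Each of the following axioms is required for all agents, all reports of the others, and all swaps.

- **Swap monotonicity:** $d=0$ or $d_a>0$.
- **Upper invariance** (due to [4]): $d_j=0$ for every $j$ listed above the swapped pair.
- **Lower invariance:** $d_j=0$ for every $j$ listed below the swapped pair.

## 3. Proof of Theorem 1

**The axioms are sufficient.** Let $\delta$ be the smallest gain $d_a$ of the promoted object, taken over all agents, all reports of the others, and all swaps with $d\neq0$. Put $\delta=1$ if there is no such swap. By swap monotonicity and finiteness, $0<\delta\le1$. We show that the mechanism is $\delta$-partially strategyproof.

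Let the agent's utility $u$ satisfy $\mathrm{URBI}(\delta)$, with $\min u=0$. Any untruthful report $Q$ has an adjacent pair in the wrong order. Take the **last** such pair $b,a$, so that

$$Q=(\dots,b,a,c_1,\dots,c_\ell),\qquad u(b)<u(a),\qquad u(a)>u(c_1)>\dots>u(c_\ell).$$

Every object in $L=\{b,c_1,\dots,c_\ell\}$ is worse than $a$, and so is worth at most $\delta u(a)$. Swap $b$ and $a$. If the effect $d$ is nonzero, then upper invariance and the bounds $d_a\ge\delta$ and $d_j\ge-g_j(Q)$ give

$$u\cdot d\;=\;u(a)d_a+\sum_{j\in L}u(j)d_j\;\ge\;\delta u(a)-\delta u(a)\sum_{j\in L}g_j(Q)\;\ge\;0.\tag{1}$$

So the swap does not hurt the agent. It also reduces the number of wrongly ordered pairs by one, so repeating it leads to the truthful report. Hence the truth is at least as good as $Q$.

**The axioms are necessary.** Let the mechanism be $r$-partially strategyproof with $r>0$, and take a swap $Q\to Q'$ that promotes $a$ and has effect $d\ne0$. For $0<t<r$ and any ranking $R$, the utility $j\mapsto t^{\operatorname{pos}_R(j)}$ is consistent with $R$ and satisfies $\mathrm{URBI}(r)$. Taking $R=Q'$ and $R=Q$ gives

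$$\sum_j d_j\,t^{\operatorname{pos}_{Q'}(j)}\;\ge\;0\;\ge\;\sum_j d_j\,t^{\operatorname{pos}_{Q}(j)}.$$

Among the objects $j$ with $d_j\neq0$, let $x$ be the first in $Q'$ and let $y$ be the first in $Q$. For small $t$ the lowest-order terms determine the signs, so $d_x>0>d_y$. Thus $x\neq y$, with $x$ above $y$ in $Q'$ and $y$ above $x$ in $Q$. Only the swapped pair changes order, so $x=a$. Therefore $d_a>0$ and $d$ vanishes above the pair. These are the two axioms. ∎

## 4. By-products

### The constant is sharp

The constant in [7] is the smallest nonzero change in any of an agent's probabilities under any change of her report. Our $\delta$ is a minimum over a subset of these numbers, so it is at least as large.

No better bound in terms of $\delta$ alone is possible. Take one agent, three objects $a,b,c$, and $0<\delta<1$. Give her $\delta e_a+(1-\delta)e_c$ if she ranks $a$ first. Otherwise give her the object she ranks first.

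Only swaps of the top two objects have an effect, and in each of them the promoted object gains $\delta$ or $1$. So both axioms hold, with constant $\delta$. For $\delta<s<1$, the utility $(1,s,0)$ on $(a,b,c)$ satisfies $\mathrm{URBI}(s)$. It earns $\delta$ from the truth and $s$ from ranking $b$ first.

### The lexicographic equivalences

A mechanism is *LD-strategyproof* if, whenever $g(P)\ne g(Q)$, the first object in $P$ at which these lotteries differ has the larger probability under $g(P)$.

Suppose this holds whenever $P$ and $Q$ differ by a swap. Then $d_x>0>d_y$ holds by definition in the necessity argument, and both axioms follow.

Conversely, assume the axioms. Each swap in the sufficiency argument either has no effect or raises the probability of the truly best object that it affects. The lexicographic order is transitive, so the mechanism is LD-strategyproof.

With Theorem 1, this proves all three equivalences in Section 1. In particular, it gives Cho's theorem for the unrestricted domain. (Cho also treats restricted domains, which we do not.)

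### Full strategyproofness

For completeness we also prove the other decomposition in [7]. The argument is essentially that of Gibbard [3].

**Theorem 2** ([7, Theorem 1]). *A mechanism is strategyproof if and only if it is swap monotonic, upper invariant and lower invariant.*

*Proof.* The entries of an effect $d$ sum to zero. Under the three axioms, therefore, $d=d_a(e_a-e_b)$ with $d_a\ge0$. So correcting a wrongly ordered adjacent pair never hurts, whatever the utility, and we can sort as in Section 3.

Conversely, strategyproofness gives the first two axioms by Theorem 1. Suppose that $Q$ and $Q'$ have the same set $S$ of top $k$ objects. The indicator of $S$ is a limit of utilities consistent with $Q$, and also a limit of utilities consistent with $Q'$. Hence $\sum_{j\in S}d_j=0$. For an object $j$ below the swapped pair, apply this with $k=\operatorname{pos}_Q(j)$ and with $k=\operatorname{pos}_Q(j)-1$. Subtracting gives $d_j=0$. ∎

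## 5. The exact local-to-global bound

A mechanism is *$r$-locally partially strategyproof* if it satisfies the inequalities of $r$-partial strategyproofness for all misreports that are one swap away from the truth.

Mennle and Seuken [6] proved that this implies $r^2$-partial strategyproofness, and that no exponent smaller than $2$ works for all $r$. They left open the best bound for a fixed $r$. The swap used in Section 3 gives the answer.

**Theorem 3.** *Let $r,s\in(0,1)$ and put $\gamma=r^{-2}-1$. If*

$$s\le r\qquad\text{and}\qquad \gamma s+rs^2\le1,\tag{2}$$

*then every $r$-locally partially strategyproof mechanism is $s$-partially strategyproof. If (2) fails, this implication fails in every setting with $m\ge4$.*

*Proof that (2) suffices.* The necessity argument in Section 3 used only adjacent misreports. So the mechanism is swap monotonic and upper invariant.

Consider a swap of $b$ and $a$ in $Q=(\dots,b,a,c_1,\dots,c_\ell)$, with effect $d$. Call a nonnegative vector $v$ *steep* along a list of objects if each value is at most $r$ times the preceding one. The local constraints give

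$$\begin{aligned}
v\cdot d&\ge0&&\text{if $v$ is steep along }(a,b,c_1,\dots,c_\ell),\\
v\cdot d&\le0&&\text{if $v$ is steep along }(b,a,c_1,\dots,c_\ell).
\end{aligned}\tag{3}$$

To see this, let $R=Q'$ in the first case and $R=Q$ in the second. Since $d$ vanishes above the pair, we may change $v$ there to make it steep along all of $R$. For $\eta>0$, the utility $v(j)+\eta\, r^{\operatorname{pos}_R(j)}$ is consistent with $R$ and satisfies $\mathrm{URBI}(r)$. Apply the local constraint and let $\eta\to0$.

The second line of (3) with values $(1,r,0,\dots,0)$, together with swap monotonicity, gives

$$-d_b\;\ge\; r\,d_a\;\ge\;0.\tag{4}$$

Now let $u$ satisfy $\mathrm{URBI}(s)$ with $\min u=0$, and let $b,a$ be the last wrongly ordered adjacent pair of $Q$. As in Section 3, it suffices to show that $u\cdot d\ge0$.

If $\ell=0$ or $u(b)>u(c_1)$, then $u$ is steep along $(a,b,c_1,\dots,c_\ell)$ because $s\le r$. So (3) applies.

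Otherwise $u(a)>u(c_1)>u(b)$, and hence $u(c_1)\le s\,u(a)$ and $u(b)\le s^2u(a)$. Let $v$ agree with $u$, except that $v(a)=u(c_1)/r^2$ and $v(b)=u(c_1)/r$. Then $v\cdot d\ge0$ by (3), and $v(b)\ge u(b)$. Using (4) and then (2), we get

$$\begin{aligned}
u\cdot d\;\ge\;(u-v)\cdot d
&=\Bigl(u(a)-\frac{u(c_1)}{r^2}\Bigr)d_a+\Bigl(\frac{u(c_1)}{r}-u(b)\Bigr)(-d_b)\\
&\ge\bigl(u(a)-\gamma\,u(c_1)-r\,u(b)\bigr)\,d_a\\
&\ge(1-\gamma s-rs^2)\,u(a)\,d_a\;\ge\;0 .
\end{aligned}$$

*Proof that (2) is needed.* Let $m\ge4$ and fix an object $b$. Define weights that sum to zero by

$$(w_1,\dots,w_m)=(r,\,-1,\,\gamma,\,0,\dots,0,\,1-r-\gamma),$$

and put $\Lambda=\max_k|w_k|$. If $Q$ ranks $b$ first, let $h(Q)=\sum_j w_{\operatorname{pos}_Q(j)}e_j$. Otherwise let $h(Q)=0$. Let $B(Q)$ be the sum of $e_x-e_y$ over all pairs $x,y\in M\setminus\{b\}$ with $x$ above $y$ in $Q$.

When agent 1 reports $Q$, give her

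$$g(Q)=\tfrac1m(1,\dots,1)+\varepsilon\bigl(h(Q)+\Lambda B(Q)\bigr).$$

For small $\varepsilon>0$ this is a lottery for every $Q$. Give every other agent the lottery $(q-g(Q))/(\sum_jq_j-1)$. This respects the capacities, because $n\le\sum_jq_j$. The other agents cannot affect their own lotteries, so only agent 1's incentives matter.

We check her local constraints, with utilities normalized so that $\min u=0$. There are three kinds of swap.

- *The swap does not involve $b$.* Say it promotes $x$ over $y$. It changes $B$ by $2(e_x-e_y)$, and it changes $h$ by $\lambda(e_x-e_y)$ for some $|\lambda|\le2\Lambda$. Its effect is thus a nonnegative multiple of $e_x-e_y$, so it is never a profitable lie.
- *The swap involves $b$ but not the first position.* It has no effect.
- *The swap is between $Q=(b,x,y,\dots)$ and $Q'=(x,b,y,\dots)$.* Here $B$ is unchanged and the last object has utility zero, so
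$$u\cdot\bigl(g(Q)-g(Q')\bigr)=\varepsilon\bigl(r\,u(b)-u(x)+\gamma\,u(y)\bigr).$$
Let $u$ satisfy $\mathrm{URBI}(r)$. If $Q$ is the truth, this expression is nonnegative because $u(x)\le r\,u(b)$. If $Q'$ is the truth, it is at most $\varepsilon\,u(x)(r^2-1+\gamma r^2)=0$.

So the mechanism is $r$-locally partially strategyproof.

Finally, let agent 1 have the values $(1,s,\dots,s^{m-2},0)$ along her true ranking. This utility satisfies $\mathrm{URBI}(s)$. Moving $b$ to the top of her report does not change $B$.

- If $b$ is truly second, she gains $\varepsilon(rs-1+\gamma s^2)$. This is zero at $s=r$ and positive for $s>r$.
- If $b$ is truly third, she gains $\varepsilon(rs^2-1+\gamma s)$. This is positive when the second inequality in (2) fails.

So the mechanism is not $s$-partially strategyproof when (2) fails. ∎

**Consequences.** For $m\ge4$, the optimal guarantee is

$$s^*(r)=\min\left\{r,\ \frac{2}{\gamma+\sqrt{\gamma^2+4r}}\right\}.$$

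At $s=r^2$ we have $\gamma s+rs^2=1-r^2+r^5<1$. Hence $s^*(r)>r^2$ for every $r\in(0,1)$, which reproves and strictly improves [6, Theorem 1].

At $s=r$ we have

$$1-\gamma r-r^3=\frac{(1-r)(r^3+r^2-1)}{r}.$$

So for $m\ge4$ and $r\in(0,1)$, local and global $r$-partial strategyproofness are equivalent exactly when $r^3+r^2\ge1$, that is, when $r\ge0.75487\ldots$. This corrects an unproved side remark in [6, Section 4], which says that the equivalence fails for every $r\in(0,1)$. The theorems of [6] are unaffected.
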